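\documentclass[onecolumn,pre,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Directed polymer in a random slab - a thick slab is not the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A directed polymer in a Gaussian medium with $d\ge3$ transverse dimensions is confined to a periodic slab, infinite in $k$ directions and of width $L$ in the others. For $3\le k<d$ we prove that its critical temperature converges, as $L\to\infty$, to a value strictly above the bulk one. The limit is the temperature at which the bulk moment of order $1+2/k$ diverges, and the distance to it is of order exactly $L^{-(d-k)/k}$. Hard walls give the same limit. We also find how the confinement free energy scales with $L$ at every temperature of the weak disorder phase.
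\end{abstract}
\maketitle

\begin{center}Contents\end{center}
\noindent{\bf I Directed polymers in a slab}\\
{\bf II Hamiltonian and geometry}\\
{\bf III Q.: How long does disorder stay weak?}\\
{\bf IV Rare events and the confinement energy}\\
{\bf V What happens in the marginal case?}\\
{\bf VI Hard walls}\\
{\bf VII Summary and open problems}

\section{Directed polymers in a slab}

A directed polymer is a random walk that collects an independent random energy at each step. With $d\ge3$ transverse dimensions it has a weak disorder phase for inverse temperatures $\beta\le\beta_c$, and a strong disorder phase beyond \cite{early,CY}.

Bhattacharjee's lectures \cite{SMB} obtain the transition from a renormalization group (RG) for the second moment of the partition function. They also estimate the cost of confinement by a blob argument, which gives $L^{-2}$ for a diffusive chain in a tube of width $L$. The second moment is now known to diverge at a point $\beta_2$ strictly below $\beta_c$ \cite{BS}. Junk and Lacoin showed that in weak disorder the partition function has a power tail, whose exponent $p(\beta)$ falls to $1+2/d$ at $\beta_c$ \cite{Jfl,JLtail,JLco}. They have recently proved a local limit theorem in the whole phase \cite{JLllt} and near-critical bounds on the free energy \cite{JLnear}. All of these theorems concern the unconfined medium.

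\subsection{Why a slab?}

A slab that is thick enough is expected to have nearly the bulk critical point. For percolation this is a theorem, with free or periodic boundaries \cite{GM}. We show that it is false for directed polymers. For instance, the graphs $\Z^3\times(\Z/L\Z)$ converge locally to $\Z^4$, but their critical temperatures do not converge to that of $\Z^4$. The bulk weak disorder phase contains a ladder of thresholds, one for each number of unconfined directions. Its lowest rung is $\beta_2$, so the two-replica transition of Ref.~\cite{SMB} is visible in the quenched free energy of a film.

Polymers on general graphs were studied in Ref.~\cite{CSZ}, and the crossover from two dimensions to one was simulated in Ref.~\cite{CO}. The closest analogue of our power law is Viveros's result for site weights with a prescribed heavy tail \cite{Viv}. In our case the polymer generates that tail itself. We know of no earlier result on the slab problem treated here.

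{\bf Background:} The only results on polymers that we assume are (B1)--(B3) below. Standard inequalities for martingales, random walks and Gaussian measures are used freely.

\section{Hamiltonian and geometry}

\subsection{Partition function}

Let $d\ge3$, $1\le k<d$ and $m=d-k$. The slab is $\Z^k\times(\Z/L\Z)^m$, and $X$ is the simple random walk on it. A path of $n$ steps has energy $\sum_{j=1}^n\eta(j,X_j)$, where the $\eta(j,x)$ are independent standard Gaussians. Put $\xi_{j,x}=e^{-\beta\eta(j,x)-\beta^2/2}$. For a starting distribution $\mu$ define
\begin{equation}
Z_n^\mu(x)=E_\mu\Big[\prod_{j=1}^n\xi_{j,X_j};\,X_n=x\Big],\qquad Z_n^\mu=\sum_xZ_n^\mu(x).
\end{equation}
We drop $\mu$ when the walk starts at the origin. The same quantities on $\Z^d$ are written $W_n(x)$ and $W_n$, and $W^*=\sup_nW_n$. Both $Z_n^\mu$ and $W_n$ are martingales of mean one.

{\it Weak disorder} means that $\lim Z_n>0$ with positive probability. Let $\beta_c(L)$ be the supremum of the $\beta$ for which it holds. The gap between the quenched and annealed free energies is
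\begin{equation}
\Gamma_L(\beta)=-\lim_{n\to\infty}n^{-1}\E\ln Z_n\ \ge0 .
\end{equation}
The bulk gap vanishes for $\beta\le\beta_c$. In that range $\Gamma_L/\beta$ is therefore the free energy of confinement per monomer.

\subsection{What is known in the bulk}

Let $p=p(\beta)=\sup\{q:\sup_n\E W_n^q<\infty\}$.
\begin{itemize}
\item[(B1)] The function $p$ is continuous and strictly decreasing on $(0,\beta_c]$, and Lipschitz on compact subsets of $(0,\beta_c)$. Also $p(\beta_2)=2$ and $p(\beta_c)=1+2/d$. (Ref.~\cite{JLnear}, Proposition 1.1, and Refs.~\cite{JLtail,JLco}.)
\item[(B2)] Uniformly in $\beta\in[\beta_2,\beta_c]$ and $u\ge1$,
\[
\Prob(W^*\ge u)\le Cu^{-p},\qquad \Prob(W_\infty\ge u)\ge cu^{-p},\qquad \Prob\big(\sup_{n,x}W_n(x)\ge u\big)\ge cu^{-p}.
\]
(Ref.~\cite{JLtail}, Theorem 2.1. The uniformity is Theorem 3.6 of Ref.~\cite{JLnear}.)
\item[(B3)] If $\beta\le\beta_c$ and $1\le q<p$, then $\E W_n(x)^q\le Cn^{-dq/2}e^{-|x|^2/Cn}$ with $C=C(\beta,q)$. (Ref.~\cite{JLllt}, corollary to Theorem 1; see also Ref.~\cite{Jllt}.)
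\end{itemize}

\subsection{What we prove}

For $2\le k\le d$ define $b_k$ by $p(b_k)=1+2/k$. By (B1),
\begin{equation}
\beta_2=b_2<b_3<\dots<b_d=\beta_c .
\end{equation}

\begin{theorem}\label{t1}
Let $3\le k<d$. There are $c,C>0$ such that, for all large $L$,
\begin{equation}
\boxed{\,cL^{-(d-k)/k}\le b_k-\beta_c(L)\le CL^{-(d-k)/k}\,}
\end{equation}
In particular $\beta_c(L)\to b_k<\beta_c$. The same bounds hold for the point at which $\Gamma_L$ becomes positive.
\end{theorem}

\begin{theorem}\label{t2}
Let $1\le k<d$, fix $\beta$, and let $L\to\infty$.
\begin{itemize}
\item[(a)] If $b_{\max(k,2)}<\beta<\beta_c$, then
\[
\Gamma_L\asymp L^{-a},\qquad a=\frac{2(d-k)(p-1)}{2-k(p-1)} .
\]
\item[(b)] If $k\ge2$ and $\beta=b_k$, then $\ln(1/\Gamma_L)\asymp L^{(d-k)/k}$.
\item[(c)] If $0<\beta<\beta_2$, then $\Gamma_L\asymp L^{-2(d-1)}$ for $k=1$, and $\ln(1/\Gamma_L)\asymp L^{d-2}$ for $k=2$.
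\item[(d)] $\Gamma_L(\beta_c)=L^{-2+o(1)}$. For $k=1$, $\Gamma_L(\beta_2)=L^{-2(d-1)+o(1)}$.
\end{itemize}
\end{theorem}

The only other case with $0<\beta\le\beta_c$ is $k\ge3$, $\beta<b_k$. There $\Gamma_L=0$ for large $L$, by Theorem~\ref{t1}.

\begin{theorem}\label{t3}
Let $3\le k<d$. Keep only the paths that stay in $\Z^k\times\{1,\dots,L\}^m$, and divide their partition function by its mean. The critical inverse temperature of this model also tends to $b_k$.
\end{theorem}

{\bf Notation:}
\begin{itemize}
\item $\E,\Prob$ refer to the disorder, and $E,P$ to the walk. $P_t(x)$ is the transition probability on $\Z^d$.
\item Constants $c,C>0$ never depend on $L$, which is taken large. The sign $\asymp$ means equality up to such constants. They are uniform in $\beta$ when a compact range of $\beta$ is specified.
\item An {\it $\ell$-cell} is a translate of $\{1,\dots,\ell\}^k\times(\Z/L\Z)^m$. The set of probability measures supported in some $\ell$-cell is $\M_\ell$.
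\end{itemize}

\subsection{Digression: three tools}

\subsubsection{Convexity}

(C1) By Jensen's inequality, a convex translation invariant functional of $\mu$ cannot increase when $\mu$ is convolved with a probability measure. In particular it is largest at a point mass. We often apply this after a stopping time, with $\mu$ the current endpoint distribution.

(C2) Let $S=\sum_\pi c_\pi\prod_j\xi_{j,\pi_j}$ be a finite sum over paths in $\Z^d$ with $c_\pi\ge0$, and let $\phi$ be convex. Then $\E\phi(S)$ does not decrease when the independent medium is replaced by a periodic one. Indeed, $S$ is affine in the weights of each layer. For independent copies $\xi_i$ of $\xi$, the variable $\sum c_i\xi_i$ is below $(\sum c_i)\xi$ in convex order. Make this replacement in one periodicity class at a time. Since the slab is $\Z^d$ with a periodic medium, $\E\phi(W_n)\le\E\phi(Z_n)$.

(C3) For $\beta'<\beta$, the sum $S(\beta')$ is the image of $S(\beta)$ under the Ornstein--Uhlenbeck operator with correlation $\beta'/\beta$. Thus $\E\phi(S)$ and $\Gamma_L$ are nondecreasing in $\beta$, and weak disorder at $\beta$ implies weak disorder at $\beta'$ \cite{CY}. Gaussian hypercontractivity gives
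\begin{equation}\label{hyper}
\|S(\beta')\|_{q'}\le\|S(\beta)\|_q,\qquad q'-1=(q-1)(\beta/\beta')^2 .
\end{equation}
Hence $p(\beta')-1\ge(p(\beta)-1)(\beta/\beta')^2$. This use of hypercontractivity follows Refs.~\cite{Jllt,JLnear}.

\subsubsection{Overshoots}

The next lemma is a Gaussian version of the overshoot estimate of Ref.~\cite{JLtail}.

\begin{lemma}\label{over}
Let $\beta\le\beta_c$ and $u\ge1$. Let $\tau$ and $\sigma$ be the first times at which $Z_j^\mu>u$ and $Z_j^\mu<1/u$, respectively. Then
\[
\E[(Z_\tau^\mu/u)^2;\tau\le n]\le C\,\Prob(\tau\le n),\qquad \E[(uZ_\sigma^\mu)^{-2};\sigma\le n]\le C .
\]
\end{lemma}
\begin{pf}
Given the past, $Z_j^\mu/Z_{j-1}^\mu$ is a convex combination $\Xi$ of independent weights. Either of $F=\pm\ln\Xi$ is a $\beta$-Lipschitz function of the Gaussians. It suffices to show $\E[e^{2(F-t)};F>t]\le C\,\Prob(F>t)$ for $t\ge0$, and then to sum over $j$. If $\Prob(F>t)\ge1/2$, use $\E\Xi^{\pm2}\le\E\xi^{\pm2}$. Otherwise the Gaussian isoperimetric inequality gives $\Prob(F>t+\beta y)\le e^{-y^2/2}\Prob(F>t)$ for $y\ge0$. Integrate this over $y$.
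\end{pf}

\subsubsection{Bounds on the gap from a finite length}

\begin{lemma}\label{up}
If $\beta\le\beta_c$ and $\E\sqrt{Z_n}\ge\epsilon$, then $\Gamma_L\le C\epsilon^{-3}/n$.
\end{lemma}
\begin{pf}
The sequence $F_n=-\E\ln Z_n$ is nondecreasing, and it is subadditive by (C1). So $\Gamma_L\le F_n/n$. Let $\sigma$ be the first time at which $Z_j<\epsilon^2/4$. Optional stopping and Cauchy--Schwarz give $\epsilon\le\epsilon/2+\Prob(\sigma>n)^{1/2}$. Restarting at $\sigma$, and using (C1) and Lemma~\ref{over}, we get
\[
F_n\le-\E\ln Z_{\sigma\wedge n}+\Prob(\sigma\le n)F_n\le\ln(4/\epsilon^2)+C+(1-\epsilon^2/4)F_n .
\]
Solve for $F_n$.
\end{pf}
By H\"older's inequality one may take $\epsilon=(\E Z_n^{1+\theta})^{-1/(2\theta)}$ for any $\theta>0$.

The opposite bound uses coarse graining of a fractional moment, as in Refs.~\cite{coarse}.

\begin{lemma}\label{low}
There is $C_0=C_0(k)$ with the following property. If $s,\ell\ge1$ are integers and $\E\sqrt{Z_s^\mu}\le1-C_0s/\ell^2$ for all $\mu\in\M_\ell$, then $\Gamma_L\ge\ell^{-2}$.
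\end{lemma}
\begin{pf}
Take $C_0=K^3$ with $K$ large. The hypothesis forces $s\le\ell^2/K^3$. Put $\ell_1=\lfloor\ell/K\rfloor$, $J=\lfloor\ell_1^2/s\rfloor\ge\ell^2/(8K^2s)$ and $n=Js$.

For $\mu\in\M_{\ell_1}$, centre an $\ell$-cell on its support. The paths that stay in this cell contribute at most $(1-C_0s/\ell^2)^J\le e^{-K/8}$ to $\E\sqrt{Z_n^\mu}$, by successive conditioning. The others have mean weight at most $Ce^{-cK^2}$, by Azuma's inequality. So $\E\sqrt{Z_n^\mu}\le\epsilon_K$, where $\epsilon_K\to0$ as $K\to\infty$.

Tile the slab by $\ell_1$-cells $Q_y$, $y\in\Z^k$. For $\mu$ supported in $Q_0$ and $K$ large,
\[
\sum_y\E\sqrt{Z_n^\mu(Q_y)}\le\sum_y\min\{\epsilon_K,Ce^{-c|y|^2}\}\le e^{-1}.
\]
Split $Z_{in}$ according to the tiles visited at times $n,2n,\dots,in$. Subadditivity of the square root gives $\E\sqrt{Z_{in}}\le e^{-i}$. By Jensen's inequality $\Gamma_L\ge2/n\ge\ell^{-2}$.
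\end{pf}

\section{Q.: How long does disorder stay weak?}\label{weak}

\subsection{Moments in the bulk}

Define
\[
A(q)=\sum_{n\ge0}\sum_x\E W_n(x)^q,\qquad A_U(\theta)=\sum_{n\ge0}\sum_x\E\big[W_n(x)(W_n(x)\wedge U)^\theta\big].
\]
By (B3), $A(q)<\infty$ for $1+2/d<q<p$. Fix $\beta^+\in[\beta_2,\beta_c)$ and $r\in(1+2/d,\,p(\beta^+))$. By (C3), $A(r)\le C$ for all $\beta\le\beta^+$. In applications $\beta^+$ is $b_k$ or the given $\beta$.

\begin{lemma}\label{bulk}
Let $\beta\in[\beta_2,\beta^+]$. Then $A(q)\le C/(p-q)$ for $r\le q<p$. For fixed $\beta$ and $\theta>p-1$, also $A_U(\theta)\le CU^{1+\theta-p}$ for all $U\ge1$.
\end{lemma}
\begin{pf}
No $W_n(x)$ exceeds $v$ before the first time that $W_n$ does. Restarting at that time and using (C1),
\[
\E\sum_{n,x}W_n(x)^r\,{\bf 1}\{W_n(x)>v\}\le A(r)\,\E[(W^*)^r;W^*>v].
\]
Integration against $d(v^{q-r})$ gives $A(q)\le A(r)\E(W^*)^q$. Integration against $d(v^{1+\theta-r})$ over $[0,U]$ gives $A_U(\theta)\le A(r)\E[(W^*)^r(W^*\wedge U)^{1+\theta-r}]$. Now use (B2).
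\end{pf}

\subsection{Reunions around the slab}

The slab differs from the bulk because two polymers can meet after winding around it differently. We expand in the number of such reunions only. The argument combines size biasing \cite{Bir} with a fractional moment bound on groups of reunions, in the spirit of Ref.~\cite{Jllt}. Put
\[
\Sigma_n(\theta)=C_2\sum_{t=1}^n\big(L^mt^{k/2}\big)^{-\theta},
\]
where $C_2$ is a sufficiently large constant.

\begin{lemma}\label{reunion}
Let $\beta\le\beta_c$ and $2/d\le\theta\le1$.
\begin{itemize}
\item[(i)] If $A(1+\theta)\Sigma_n(\theta)\le1/2$, then $\E Z_n^{1+\theta}$ and $\sum_{j\le n}\sum_x\E Z_j(x)^{1+\theta}$ are both at most $2A(1+\theta)$.
\item[(ii)] Let $\beta\le\beta^+$ and $\theta\ge r-1$. If $A_U(\theta)\Sigma_n(\theta)\le1/2$ and $(n+1)U^{-\theta}A_U(\theta)\le1/2$, then $\E\sqrt{Z_n}\ge c$.
\end{itemize}
\end{lemma}
\begin{pf}
Work on $\Z^d$ with a medium that is periodic under $\Lambda=\{0\}\times L\Z^m$. Biasing the law of $\xi$ by $\xi$ multiplies it by $e^{\beta^2}$. Hence $\E[Z_nf(Z_n)]=\tilde\E f(\tilde Z_n)$, where
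\[
\tilde Z_n=E_Y\prod_{j=1}^n\xi_{j,Y_j}\,e^{\beta^2{\bf 1}\{Y_j-X_j\in\Lambda\}} .
\]
Here $X,Y$ are independent walks on $\Z^d$, and $\tilde\E$ averages over $X$ and the disorder.

{\it Decomposition.} Call $j$ a reunion if $Y_j-X_j\in\Lambda$, and call this vector its label. Time $0$ is a reunion. Group successive reunions into maximal runs with the same label. Let run $i$ begin at $\sigma_i$ and end at $\tau_i$, so that $0=\sigma_0\le\tau_0<\sigma_1\le\dots\le\tau_I\le n$. By the Markov property and periodicity,
\begin{equation}\label{dec}
\tilde Z_n=\sum_{I\ge0}\ \sum_{\sigma,\tau}R(0,\tau_0)\prod_{i=1}^I\big[B(\tau_{i-1},\sigma_i)R(\sigma_i,\tau_i)\big]\;T(\tau_I,n).
\end{equation}
Each factor with arguments $(s,t)$ is the weight, on the layers $(s,t]$, of a set of paths starting at $X_s$:
\begin{itemize}
\item for $R$, they end at $X_t$ and all their reunions have label $0$;
\item for $B$, they end in $X_t+(\Lambda\setminus\{0\})$ and have no reunion in $(s,t)$;
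\item for $T$, they have no reunion in $(s,t]$.
\end{itemize}
The layers seen from $X$ are i.i.d.\ and independent of $X$. So the factors in each term are independent, and their laws depend only on $t-s$.

{\it The three factors.} Averaging over the disorder gives $\tilde\E T^\theta\le1$. For $R$, keep the reward $e^{\beta^2}$ only when $Y_j=X_j$, and then drop the restriction on labels. This can only increase $R$. For concave increasing $\psi$, (C2) and size biasing in the bulk give
\begin{equation}\label{Rb}
\tilde\E\psi(R(0,t))\le\sum_x\E[W_t(x)\psi(W_t(x))].
\end{equation}
For $B$, Jensen's inequality gives
\begin{equation}\label{Bb}
\tilde\E B(0,t)^\theta\le e^{\beta^2}E\Big(\sum_{z\in\Lambda\setminus\{0\}}P_t(X_t+z)\Big)^\theta\le C_2(L^mt^{k/2})^{-\theta}.
\end{equation}
The last step uses $P_t(x)\le Ct^{-d/2}e^{-c|x|^2/t}$. This bounds the inner sum by $Ct^{-d/2}(1+\sqrt t/L)^m$, which settles $t\ge L^2$. For $t<L^2$, the sum gains a factor $e^{-cL^2/t}$ when $|X_t|\le L/2$. The opposite event has probability at most $Ce^{-cL^2/t}$. Finally $t^{-m/2}e^{-cL^2/t}\le CL^{-m}$.

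{\it Part (i).} Apply $(\sum y_i)^\theta\le\sum y_i^\theta$ to Eq.~(\ref{dec}). With $A=A(1+\theta)$,
\[
\E Z_n^{1+\theta}=\tilde\E\tilde Z_n^\theta\le A\sum_{I\ge0}(A\Sigma_n)^I\le2A .
\]
Similarly, $\sum_x\E Z_j(x)^{1+\theta}$ is the $\theta$th moment of the part of $\tilde Z_j$ with $\tau_I=j$. Summing over $j\le n$ gives the same series.

{\it Part (ii).} By Eq.~(\ref{Rb}), the probability that some $R(s,t)$ with $s\le t\le n$ exceeds $U$ is at most $(n+1)U^{-\theta}A_U(\theta)\le1/2$. In Eq.~(\ref{dec}), replace each $R$ except the first by $R\wedge U$. The result has the form $Z'=\sum_\tau R(0,\tau)S_\tau$, where $S_\tau$ is independent of $R(0,\tau)$ and $\tilde\E S_\tau^\theta\le2$. Therefore $\tilde\E(Z')^{r-1}\le2A(r)$. With probability at least $1/4$ we thus have $\tilde Z_n=Z'\le(8A(r))^{1/(r-1)}$. Since $\E\sqrt{Z_n}=\tilde\E\tilde Z_n^{-1/2}$, the claim follows.
\end{pf}

\subsection{Ans.: Upper bounds on the gap}

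\subsubsection{Just below $b_k$}
Let $k\ge3$ and $\beta=b_k-\delta$ with $\delta=KL^{-m/k}$. By (C3), $p\ge1+2/k+2c\delta$. Take $\theta=2/k+c\delta$. Then
\[
A(1+\theta)\,\Sigma_\infty(\theta)\le\frac C\delta\cdot\frac{CL^{-2m/k}}\delta\le\frac12
\]
for large $K$. So $Z_n$ is bounded in $L^{1+\theta}$. Weak disorder holds, and $\Gamma_L=0$ by Lemma~\ref{up}. This proves the upper bound in Theorem~\ref{t1}.

\subsubsection{At $b_k$}
Let $k\ge2$ and $\beta=b_k$. Take $n=\lfloor\exp(\epsilon L^{m/k})\rfloor$ and $\theta=2/k-1/\ln n$. Then $A(1+\theta)\le C\ln n$ and $\Sigma_n(\theta)\le CL^{-2m/k}\ln n$. For small $\epsilon$, Lemmas \ref{reunion}(i) and \ref{up} give $\Gamma_L\le C(\ln n)^C/n\le\exp(-cL^{m/k})$.

\subsubsection{The power law}
In case (a), fix $\theta$ with $p-1<\theta<\min(1,2/k)$, and put $U=L^mn^{k/2}$. Then $\Sigma_n(\theta)\le CnU^{-\theta}$. Both quantities in Lemma~\ref{reunion}(ii) are at most
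\[
CnU^{1-p}=Cn^{1-k(p-1)/2}L^{-m(p-1)} .
\]
This is below $1/2$ for $n=\lfloor\epsilon L^a\rfloor$ with $\epsilon$ small. Hence $\Gamma_L\le CL^{-a}$.

\subsubsection{Below $\beta_2$, and at $\beta_c$}
For $\beta<\beta_2$ take $\theta=1$, so that $A(2)<\infty$. Here $\Sigma_n\le CL^{-m}\sqrt n$ for $k=1$, and $\Sigma_n\le CL^{-m}\ln n$ for $k=2$. We get $\Gamma_L\le CL^{-2m}$ and $\Gamma_L\le Ce^{-cL^m}$, respectively.

At $\beta_c$ take $n=\lfloor\epsilon L^2\rfloor$. The weight of the paths that stay within distance $L/3$ of the origin has the same law in the slab and in the bulk. So $\E\sqrt{Z_n}\ge\E\sqrt{W_\infty}-C\sqrt\epsilon$, and $\Gamma_L\le CL^{-2}$.

\section{Rare events and the confinement energy}

\subsection{Intuitive picture}

This subsection is heuristic and is not used in the proofs. Spots of the medium that multiply the weight of a path by $u$ have density $u^{-p}$. A polymer of length $n\gg L^2$ is spread over $V=L^mn^{k/2}$ sites in each layer. A spot captures it if $u>V$. The number of such spots in reach is $nV\cdot V^{-p}$, which is of order one at $n=L^a$.

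When $p=1+2/k$, this number equals $L^{-2m/k}$ for every $n$, so single spots never win. Two spots in succession act as one stronger spot. Summing over their distance and over their relative strength gives two logarithms. The effective coupling is then $L^{-2m/k}(\ln n)^2$, which explains the exponent $m/k$.

\subsection{Measuring rare events}

Define
\[
\Psi(s,\ell,u)=\inf_{\mu\in\M_\ell}\E(Z_s^\mu-u)_+ .
\]
It is nondecreasing in $s$ and nonincreasing in $u$. We have $\sqrt x\le(1+x)/2-(x-2)_+/25$. With $C_1=25C_0$, Lemma~\ref{low} therefore gives
\begin{equation}\label{crit}
\Psi(s,\ell,2)\ge C_1s/\ell^2\quad\Longrightarrow\quad\Gamma_L\ge\ell^{-2}.
\end{equation}
Optional stopping gives
\begin{equation}\label{stop}
\E(Z_s^\mu-u)_+\ge u\,\Prob\big(\max_{j\le s}Z_j^\mu>2u\big).
\end{equation}

The function $x\mapsto(x-u)_+$ is superadditive on $x\ge0$. Contributions from different parts of $\mu$ can thus be added without any independence. If $\mu$ is cut into $N$ parts, those of mass at least $1/(2N)$ carry at least half the mass. Cutting into cells, or into single sites, we obtain for integer $\lambda$
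\begin{equation}\label{split}
\Psi(s,\lambda\ell,2)\ge\tfrac12\Psi(s,\ell,4\lambda^k),\qquad
\Psi(s,\ell,2)\ge\tfrac12\inf_x\E(Z_s^{\delta_x}-4L^m\ell^k)_+ .
\end{equation}

\subsection{Large values form quickly}

\begin{lemma}\label{quick}
There is $D$ such that $\E(Z_t-U)_+\ge\E(W_t-U)_+\ge cU^{1-p}$ for $\beta\in[\beta_2,\beta^+]$, all large $U$, and $t\ge(\ln U)^D$.
\end{lemma}
\begin{pf}
The first inequality is (C2). Let $q=p-1/\ln U\in[r,2]$. Both $A(q)$ and $\E(W^*)^q$ are at most $C\ln U$. So there is $t'\le t$ with $\sum_x\E W_{t'}(x)^q\le C(\ln U)/t$. Telescoping the product of the weights after time $t'$ gives
\begin{equation}\label{tele}
W_n-W_{t'}=\sum_{j=1}^{n-t'}\sum_y(W_{t'}*P_j)(y)\,(\xi_{t'+j,y}-1)\,W_n^{(t'+j,y)},
\end{equation}
where the last factor is the partition function from $(t'+j,y)$ up to time $n$. Listed by decreasing $j$, the terms are martingale differences. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum d_i|^q\le2\sum\E|d_i|^q$ for martingale differences $d_i$ and $1\le q\le2$.

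Young's inequality bounds $\|W_{t'}*P_j\|_{\ell^q}$ both by $\|W_{t'}(\cdot)\|_{\ell^q}$ and by $W_{t'}\|P_j\|_{\ell^q}$. Letting $n\to\infty$, we find
\[
\E|W_\infty-W_{t'}|^q\le C(\ln U)^2\sum_{j\ge1}\min\{t^{-1},j^{-d(r-1)/2}\}\le C(\ln U)^2t^{-\alpha},
\]
where $\alpha=1-2/(d(r-1))>0$. With $D=3/\alpha$ this tends to zero as $U\to\infty$. Finally,
\[
(W_\infty-2U)_+\le(W_{t'}-U)_++U^{1-q}|W_\infty-W_{t'}|^q .
\]
The left side has mean at least $cU^{1-p}$ by (B2), and $U^{1-q}=eU^{1-p}$. This proves the bound at time $t'$, hence at time $t$.
\end{pf}

\subsection{Their rate in time}

\begin{lemma}\label{seed}
Let $\beta\in[\beta_2,\beta^+]$ and fix $\rho\in(1+2/d,\,p(\beta^+))$. Let $u\ge1$ and $V=L^m\ell^k$. Suppose that the integers $t,s,\ell$ satisfy
\[
[\ln(4\cdot10^kuV)]^D\le t\le\ell,\qquad 2t\le s\le\ell^2,\qquad A(\rho)\Sigma_s(\rho-1)\le1/2 .
\]
Then $\Psi(s,\ell,u)\ge c\,s\,(uV)^{1-p}$.
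\end{lemma}
\begin{pf}
For $\mu\in\M_\ell$ we bound $N(\mu)=\sum_{j\le s}\sum_x\E(Z_j^\mu(x)-2u)_+$ from both sides.

Let $\tau$ be the first time at which $Z_j^\mu>2u$. The terms with $j<\tau$ vanish, and $(z-2u)_+\le u^{1-\rho}z^\rho$. Restart at $\tau$ and use (C1) with Lemma~\ref{reunion}(i). Then apply Lemma~\ref{over} and Eq.~(\ref{stop}). This gives
\begin{equation}\label{Nup}
N(\mu)\le2A(\rho)u^{1-\rho}\E[(Z_\tau^\mu)^\rho;\tau\le s]\le Cu\,\Prob(\tau\le s)\le C\,\E(Z_s^\mu-u)_+ .
\end{equation}

Let $\nu$ be uniform on a $10\ell$-cell. By (C1), $N(\mu)\ge N(\mu*\nu)$. The measure $\mu*\nu$ gives mass $w=1/(10^kV)$ to each site of some $9\ell$-cell $Q$. Take $x$ in the central $\ell$-cell of $Q$ and $t<j\le s$. Read the paths of $Z_j^{\mu*\nu}(x)$ backwards from $x$, and condition on the layers $j-1,\dots,j-t$. After $t$ steps the reversed walk is at distance at least $3\ell$ from the complement of $Q$. By Chebyshev's inequality it then ends in $Q$ with probability at least $1/2$. The conditional mean of $Z_j^{\mu*\nu}(x)$ is therefore at least $w/2$ times a copy of $Z_t$. Jensen's inequality and Lemma~\ref{quick} give
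\[
N(\mu)\ge(s-t)\,V\,\frac w2\,\E(Z_t-4u/w)_+\ge c\,s\,(uV)^{1-p}.
\]
Combine this with Eq.~(\ref{Nup}).
\end{pf}

\subsection{Lower bounds on the gap}

\subsubsection{The power law}
In case (a) we have $a>2$. Take $t=L$, $s=2L$, $u=2$ and $\ell=\lceil KL^{a/2}\rceil$. For any fixed $\rho\in(1+2/d,p)$,
\[
\Sigma_s(\rho-1)\le CL^{1-(\rho-1)(m+k/2)}\to0 .
\]
Lemma~\ref{seed} gives $\Psi(s,\ell,2)\ge cK^{2-k(p-1)}s/\ell^2$. For large $K$, Eq.~(\ref{crit}) yields $\Gamma_L\ge cL^{-a}$. This completes Theorem~\ref{t2}(a).

\subsubsection{Below $\beta_2$}
Let $k=1$. For $\mu\in\M_\ell$, the variable $Z_1^\mu$ involves at most $V'=L^m(\ell+2)$ Gaussians. Conditioning on their sum and using Jensen's inequality gives $\E\sqrt{Z_1^\mu}\le e^{-\beta^2/(8V')}$. Lemma~\ref{low} applies with $s=1$ and $\ell=\lceil KL^m\rceil$ for large $K$. So $\Gamma_L\ge cL^{-2m}$.

Let $k=2$ and $\beta'=\beta/\sqrt2$. By Cauchy--Schwarz, two walks on the slab meet at time $t$ with probability at least $c/(L^mt)$. Expand the second moment in powers of $e^{\beta'^2}-1$. Keep the terms with $i$ meetings, each at most $n_0$ steps after the previous one. Then
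\[
\E Z_{in_0}(\beta')^2\ge\big[c(e^{\beta'^2}-1)L^{-m}\ln n_0\big]^i\ge e^i
\]
for $n_0=\lceil e^{KL^m}\rceil$ and large $K$. By Eq.~(\ref{hyper}), $M:=\E Z_{in_0}(\beta)^{3/2}\ge e^{3i/4}$.

Set $\ell=n_0^2$, $U=4L^m\ell^2$, $i=\lceil3\ln 2U\rceil$ and $s=in_0$. Restarting at the first time $\tau$ with $Z_\tau>2U$ gives
\[
M\le(2U)^{3/2}+M\,\E[Z_\tau^{3/2};\tau\le s].
\]
The last expectation is thus at least $1/2$. Lemma~\ref{over} gives $\Prob(\tau\le s)\ge cU^{-3/2}$. By Eqs.~(\ref{stop}) and (\ref{split}), $\Psi(s,\ell,2)\ge cL^{-m/2}/\ell\ge C_1s/\ell^2$. Hence $\Gamma_L\ge n_0^{-4}$, which completes Theorem~\ref{t2}(c).

\subsubsection{The endpoints}
The gap is monotone in $\beta$. By (B1), $a\to2$ as $\beta\uparrow\beta_c$. For $k=1$, $a\to2(d-1)$ as $\beta\downarrow\beta_2$. Part (d) follows from (a), (c) and the bound $\Gamma_L(\beta_c)\le CL^{-2}$.

\section{What happens in the marginal case?}

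Let $k\ge2$ and $\gamma=2/k\le1$. We construct an RG whose coupling $g$ is the amplitude of a tail. Say that $\mathsf P(\ell,g,h)$ holds if
\begin{equation}
\Psi(\ell^2,\ell,u)\ge gu^{-\gamma}\qquad\text{for all }u\in[e^h,e^{4h}].
\end{equation}
The quadratic recursion below was suggested by the Derrida--Retaux picture of depinning \cite{DR}. No result on that model is used.

\subsection{Collecting the rare pieces}

Fix $\ell$ and $h$, put $s=\ell^2$, and tile the slab by $\ell$-cells. Evolve a measure supported in one tile through $s$ layers. The {\it near part} of the result is its restriction to the concentric $\lambda_0\ell$-cell, where $\lambda_0=2\lceil h\rceil+1$. Define $\bar\Psi(u)$ like $\Psi(s,\ell,u)$, using only the mass of the near part. By Azuma's inequality,
\begin{equation}\label{near}
\bar\Psi(u)\ge\Psi(s,\ell,u)-2ke^{-h^2/2}.
\end{equation}

Now take $\mu\in\M_{\lambda\ell}$, a threshold $w$, and a number $J$ of blocks of $s$ layers. At time $0$ the {\it background} is $\mu$. In each block, cut the background along the tiling and evolve each part separately. Whenever a near part has mass above $w$, remove it and call it a {\it piece}. The sum of all that remains is the next background. Let $v_j$ be the masses of the pieces at removal.

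Let each piece go on evolving in the same medium, with mass $Z_n^{(j)}$ at time $n\ge Js$. Linearity and superadditivity give
\begin{equation}\label{pieces}
(Z_n^\mu-u)_+\ge\sum_j(Z_n^{(j)}-u)_+ .
\end{equation}
Choose $C_3=C_3(k)\ge1$ so that at most $n_i=C_3(\lambda^2+i)^{k/2}$ tiles carry $3/4$ of the law of $X_{is}$.

\begin{lemma}\label{collect}
Either $\E\sum_jv_j\ge1/4$, or for every $v\ge w$
\[
\E\sum_j(v_j-v)_+\ge\frac14\sum_{i=0}^{J-1}\bar\Psi(4n_iv).
\]
\end{lemma}
\begin{pf}
Suppose $\E\sum v_j<1/4$. The mean background at time $is$ is dominated by the law of $X_{is}$, and its mass is at least $3/4$. It therefore gives mass at least $1/2$ to the tiles just chosen. Among them, the tiles with background mass below $1/(4n_i)$ carry at most $1/4$. The remaining tiles carry mean mass at least $1/4$.

Consider a tile of mass $y\ge1/(4n_i)$. Its near part is removed whenever its mass exceeds $v$. Its conditional contribution to $\sum_j(v_j-v)_+$ is thus at least $y\bar\Psi(v/y)\ge y\bar\Psi(4n_iv)$. Sum over tiles and blocks.
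\end{pf}

\subsection{One RG step}

Put $g_*=8C_1$.

\begin{lemma}\label{RG}
There are $c_1\in(0,1]$ and $h_*$, depending only on $k$, such that for $h\ge h_*$ and $h^{-2}\le g\le g_*$,
\[
\mathsf P(\ell,g,h)\ \Longrightarrow\ \mathsf P(\lambda_1\ell,\ c_1g^2h^2,\ h/4),\qquad\lambda_1=\lceil e^{\gamma h}\rceil .
\]
\end{lemma}
\begin{pf}
All constants here depend only on $k$, and $h$ is large. By Eq.~(\ref{near}), $\bar\Psi(u)\ge gu^{-\gamma}/2$ on $[e^h,e^{4h}]$. Take $J=\lfloor\lambda_1^2/2\rfloor$, and note that $\lambda_1^k\asymp e^{2h}$.

{\it First logarithm: the distance.} We claim that
\begin{equation}\label{first}
\Psi(Js,\lambda_0\ell,y)\ge cgh\,y^{-\gamma}\qquad\text{for }y\in[e^{h/8},e^h].
\end{equation}
Collect pieces with $\lambda=\lambda_0$ and $w=v=2y$. By Eq.~(\ref{pieces}) and Jensen's inequality, $\E(Z_{Js}^\mu-y)_+\ge\E\sum_j(v_j-y)_+$. In the first case of Lemma~\ref{collect} this is at least $1/8$. That suffices, since $ghy^{-\gamma}\le1$.

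In the second case, keep the blocks with $\lambda_1\le i<J$. For these, $n_i\asymp i^{k/2}$ and $e^h\le4n_iv\le Ce^{3h}\le e^{4h}$. So $\bar\Psi(4n_iv)\ge cgy^{-\gamma}/i$. The sum of $1/i$ over these blocks is at least $\gamma h/2$, which proves Eq.~(\ref{first}).

{\it Second logarithm: the strength.} Now let $\mu\in\M_{\lambda_1\ell}$, and collect pieces with $\lambda=\lambda_1$ and $w=e^{h/16}$. We claim that
\begin{equation}\label{second}
\E\sum_jv_j(v_j\wedge w^2)^\gamma\ge cgh .
\end{equation}
In the first case of Lemma~\ref{collect}, the left side is at least $w^\gamma/4\ge gh$.

In the second case, $n_i\asymp\lambda_1^k$ for all $i<J$. For $v\in[w,w^2]$ we have $4n_iv\in[e^h,e^{4h}]$, and therefore
\[
\E\sum_j(v_j-v)_+\ge cJg\lambda_1^{-2}v^{-\gamma}\ge c'gv^{-\gamma}.
\]
Since $x(x\wedge w^2)^\gamma\ge\gamma\int_w^{w^2}(x-v)_+v^{\gamma-1}dv$, Eq.~(\ref{second}) follows.

{\it Composition.} Let $u\in[e^{h/4},e^h]$ and $n=\lambda_1^2s$. Each piece of the second collection lies in a $\lambda_0\ell$-cell and has at least $Js$ fresh layers left before time $n$. Also $y_j=u/(v_j\wedge w^2)$ lies in $[e^{h/8},e^h]$. Condition on the medium up to the removal of each piece. Then Eqs.~(\ref{pieces})--(\ref{second}) give
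\[
\E(Z_n^\mu-u)_+\ge\E\sum_jv_j\,\Psi(Js,\lambda_0\ell,y_j)\ge cgh\,u^{-\gamma}\,\E\sum_jv_j(v_j\wedge w^2)^\gamma\ge c_1g^2h^2u^{-\gamma}.
\]
This is the stated property.
\end{pf}

\subsection{The flow}

\subsubsection{Initial condition}
Let $h_0=KL^{m/k}$ and $\beta^+=b_k$. Suppose that $\beta\in[\beta_2,b_k]$ satisfies
\begin{equation}\label{window}
p(\beta)\le1+\gamma+1/h_0 .
\end{equation}
Fix an integer $\omega>Dm/k$, and put $\ell_0=t=L^\omega$ and $s=\ell_0^2$. Next fix $\rho\in(1+2/d,1+\gamma)$ so close to $1+\gamma$ that
\[
\Sigma_s(\rho-1)\le CL^{-m(\rho-1)+\omega(2-k(\rho-1))}\to0 .
\]
Neither choice depends on $K$. For $1\le u\le e^{4h_0}$ and large $L$ we have $\ln(4\cdot10^kuV)\le5h_0$, so Lemma~\ref{seed} applies. By Eq.~(\ref{window}), $(uV)^{1-p}\ge e^{-5}(uV)^{-\gamma}$. Hence $\mathsf P(\ell_0,g_0,h_0)$ holds with
\[
g_0=c_2L^{-2m/k},
\]
where $c_2$ does not depend on $K$.

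\subsubsection{Iteration}
Define $h_{i+1}=h_i/4$, $g_{i+1}=c_1g_i^2h_i^2$ and $\ell_{i+1}=\lceil e^{\gamma h_i}\rceil\ell_i$. The running coupling $x_i=c_1g_ih_i^2/16$ obeys
\begin{equation}
x_{i+1}=x_i^2,\qquad x_0=c_1c_2K^2/16 .
\end{equation}
Fix $K$ so that $x_0\ge2$. Then $g_i\ge h_i^{-2}$ and $g_i\ge2^{2^i}/h_0^2$ for all $i$.

Let $I$ be the first index with $g_I>g_*$. We have $2^I\le C\ln h_0$, and so $h_I\ge ch_0/(\ln h_0)^2\ge h_*$. Lemma~\ref{RG} thus applies at every step before $I$, and $\mathsf P(\ell_I,g_I,h_I)$ holds. With $\lambda=\lceil e^{\gamma h_I}\rceil$, Eq.~(\ref{split}) gives
\[
\Psi(\ell_I^2,\lambda\ell_I,2)\ge\tfrac12g_I(4\lambda^k)^{-\gamma}\ge C_1/\lambda^2 .
\]
Also $\ln(\lambda\ell_I)\le Ch_0$. By Eq.~(\ref{crit}),
\begin{equation}
\Gamma_L(\beta)\ge(\lambda\ell_I)^{-2}\ge\exp(-CL^{m/k}).
\end{equation}

\subsubsection{Conclusion}
The choice $\beta=b_k$ completes Theorem~\ref{t2}(b). For $k\ge3$, the Lipschitz bound in (B1) shows that Eq.~(\ref{window}) holds at $\beta=b_k-cL^{-m/k}$ for small $c$. The gap is positive there, so weak disorder fails. This completes Theorem~\ref{t1}.

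\section{Hard walls}

We now prove Theorem~\ref{t3}. Put
\[
\kappa=\frac1d\Big(k+m\cos\frac\pi{L+1}\Big),\qquad\varphi(x)=\prod_{i>k}\sin\frac{\pi x_i}{L+1}.
\]
Let $Y_n^x(y)$ be $\kappa^{-n}$ times the weight of the paths from $x$ to $y$ that stay between the walls, and let $Y_n^x=\sum_yY_n^x(y)$. The martingale $\bar Y_n^x=\sum_yY_n^x(y)\varphi(y)/\varphi(x)$ is the partition function of the walk conditioned to stay inside. Up to factors bounded in terms of $L$, it agrees with $Y_n^x$ and with the normalized partition function of the theorem.

\subsection{Weak disorder for $\beta<b_k$}

Let $\mathcal K_j(x,y)=\E Y_j^x(y)$, a symmetric kernel. By the sine expansion, a one-dimensional walk stays in $\{1,\dots,L\}$ for $i$ steps with probability at most $C\cos^i(\pi/(L+1))$. Conditioning on the number of steps in each direction gives
\[
\sum_y\mathcal K_j(x,y)\le C,\qquad\mathcal K_j(x,y)\le C\,E(1+N_j)^{-k/2}\le Cj^{-k/2},
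\]
where $N_j$ is binomial with parameters $j$ and $k/(d\kappa)$.

Fix $q$ with $1+2/k<q<\min(p,2)$. For $t\le L^2$, the function $Y_t^x(\cdot)$ is at most a constant times the bulk partition function from $x$. The two bounds used in Lemma~\ref{quick}, together with (B3), give
\[
\E\sum_y(Y_t^x\mathcal K_j)(y)^q\le e_j:=C\min\{t^{-d(q-1)/2},\,j^{-k(q-1)/2}\}.
\]
Since $k(q-1)/2>1$, we have $\sum_je_j\to0$ as $t\to\infty$.

Expand $Y_n^x$ as in Eq.~(\ref{tele}), with $\mathcal K_j$ in place of $P_j$. The leading term is $\sum_y(Y_t^x\mathcal K_{n-t})(y)\le CY_t^x$. For $M_n=\sup_{x,\,n'\le n}\E(Y_{n'}^x)^q$, the von Bahr--Esseen inequality gives
\[
M_n\le C+CM_n\sum_je_j .
\]
Fix $t$ large, and then take $L\ge\sqrt t$. The sequence $M_n$ is bounded, so weak disorder holds.

\subsection{Strong disorder for $\beta>b_k$}

By (C3) we may assume $\beta\le\beta_c$. Fix $q\in(p,1+2/k)$. By (B2) there are $v>1$ and $n_0$ such that, with probability at least $2^mv^{-q}$, some $W_n(y)$ with $n\le n_0$ is at least $v$. By reflection symmetry, we can prescribe a weak sign for each of the last $m$ coordinates of $y$ and keep probability at least $v^{-q}$.

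Let $L\ge6n_0$. From any site, follow a fixed path to the middle of the slab. Then require the above event $i$ times in succession. Restart each time from the first such $(n,y)$, with the signs chosen to point towards the middle. The restart points stay within $n_0$ of the middle in each confined coordinate, so no wall is reached. By independence of the layers,
\[
\Prob\Big(\max_{n\le mL+in_0}\bar Y_n^x\ge c_Lv^i\Big)\ge c_Lv^{-qi},
\]
where constants with a subscript $L$ may depend on $L$. By Eq.~(\ref{stop}), $\inf_x\E(\bar Y_s^x-U)_+\ge c_LU^{1-q}$ for large $U$ and some $s\le C_L\ln U$.

The first $k$ coordinates of the conditioned walk are martingales with bounded steps. The proofs of Lemma~\ref{low} and of Eqs.~(\ref{crit}) and (\ref{split}) therefore apply to $\bar Y$ unchanged. With $U=4L^m\ell^k$ we get
\[
\Psi(s,\ell,2)\ge c_L\ell^{-k(q-1)}\ge C_1s/\ell^2
\]
for large $\ell$, because $k(q-1)<2$. So $\bar Y_n^x$ decays exponentially, and Theorem~\ref{t3} is proved.

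\section{Summary and open problems}

In weak disorder the medium produces rare spots with a power law distribution of strengths. A slab with $k$ unconfined directions can average them out only when the exponent exceeds $1+2/k$, however thick it is. Its critical point for $k\ge3$ therefore tends to $b_k<\beta_c$, at the rate $L^{-(d-k)/k}$. The exponent of the confinement free energy varies continuously with temperature, and it equals the blob value $2$ only at $\beta_c$. For a film in $d=3$, the gap is $e^{-\Theta(L)}$ below $\beta_2$, $e^{-\Theta(\sqrt L)}$ at $\beta_2$, and of order $L^{-(p-1)/(2-p)}$ between $\beta_2$ and $\beta_c$.

Several questions remain. We have not determined the amplitudes, the subpolynomial corrections in Theorem~\ref{t2}(d), or the rate of convergence with hard walls. The proofs use Gaussian disorder. They do not address the exponents of the bulk strong disorder phase.

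\end{document}
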